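\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{questionstar}{Question}
\newtheorem*{theoremstar}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Hom}{\operatorname{Hom}}
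\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\title[Calabi--Yau categories with torus actions]{Gluing spherical functors, torus actions, and the Beauville--Bogomolov decomposition for Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We first explain how an expression of a shift functor as a short product of commutators gives rise, by gluing spherical functors, to a category with two pencils of Calabi--Yau divisors. Second, we take square roots along four of these divisors, and obtain smooth and proper Calabi--Yau categories of every dimension $n\ge 4$ on which algebraic tori of arbitrarily large dimension act faithfully. Finally, we deduce that the Beauville--Bogomolov decomposition theorem does not extend to Calabi--Yau categories. If the canonical bundle is allowed to be $2$-torsion, it fails already for admissible subcategories of smooth projective varieties.
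\end{abstract}

\maketitle

\section{Introduction}

Calabi--Yau categories are the noncommutative counterparts of varieties with trivial canonical bundle. Many examples are known, see Kuznetsov \cite{Kuz}, where several problems on their general structure are also raised. Some of the basic theory of Calabi--Yau varieties carries over to them, for instance the Bogomolov--Tian--Todorov theorem \cite{Iwa} and, in dimension three, Donaldson--Thomas theory \cite{HP}. The classification of the varieties starts from the decomposition theorem of Calabi, Bogomolov and Beauville \cite{Cal,Bog,Bea}, and this suggests the following.

\begin{questionstar}
Does the Beauville--Bogomolov decomposition hold for smooth and proper Calabi--Yau categories?
\end{questionstar}

To be more precise, let $X$ be a smooth projective variety of dimension $n$ with torsion canonical bundle. A finite \'etale cover of $X$ is the product of an abelian variety and a simply connected variety. Consequently $\Aut^0(X)$ and $\Pic^0(X)$ are abelian varieties of dimension at most $n$. By Rouquier \cite{Rou}, their product is the identity component of the group of autoequivalences of $\cD=D(X):=D^b_{\rm coh}(X)$, and its Lie algebra is the Hochschild cohomology group $\HH^1(\cD)$. Thus the part of the theorem that goes back to Calabi has two purely categorical consequences:
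\begin{equation}\label{eq:calabi}
\Aut^0(\cD)\ \text{is an abelian variety}, \qquad\text{and}\qquad \dim \HH^1(\cD)\le 2n .
\end{equation}

Both statements are known to be false for $\ZZ/2$-graded categories: the Fukaya category of a closed surface of genus $g$ is Calabi--Yau of dimension one, and carries an action of a torus of dimension $2g$, see Auroux--Smith \cite{AS}. But for $g\ge 2$ this category has no $\ZZ$-grading, because the surface has nonzero Euler characteristic. So it says nothing about the question.

We show that the Euler characteristic can be compensated by a system of coefficients whose monodromy acts on the derived category of an abelian threefold. As a result the answer to the question is negative in every dimension $n\ge4$. The dimensions $n\le 3$ are not reached by our method, see Rmk.~\ref{rmk:low}.

\subsection{Gluing spherical functors}
Let $X$ be a smooth projective variety of dimension $d$ with trivial canonical bundle, and let $\cB=D(X)$. Each autoequivalence $\Phi$ of $\cB$ gives a spherical functor $(\id,\Phi)\colon \cB\to\cB^{\oplus 2}$. Gluing $2g+2$ such functors, we get a category
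$$\cA=\langle \cB,\cB,\ldots,\cB\rangle \qquad\text{with two functors}\qquad F^+,F^-\colon \cA\to\cB .$$
For $g=0$ and $\Phi=\id$ this is $D(X\times\PP^1)$ with the restrictions to two fibres. In general $\cA$ should be thought of as a partially wrapped Fukaya category \cite{HKK} of a surface of genus $g$ with two boundary circles, with coefficients in $\cB$ in the spirit of \cite{KS}. The proofs do not use this picture.

Suppose that the shift $[-4g]$ is a product of $g$ commutators of volume preserving autoequivalences of $\cB$. We show that the functors can then be chosen so that $F^+$ and $F^-$ behave like restrictions to two disjoint divisors with trivial normal bundles whose sum is anticanonical, and that each of them moves in a pencil (Lem.~\ref{lem:pencil}). The condition on commutators holds for arbitrarily large $g$ when $X$ is the $d$-th power of an elliptic curve and $d\ge3$ (Prop.~\ref{prop:comm}).

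The formula for the twist of a glued functor is due to Kuznetsov, see \cite{AA}, and to \cite{HLS,Bar}. Its relation with the Serre functor comes from the theory of relative Calabi--Yau structures \cite{BD,KPS}, and noncommutative anticanonical pencils were introduced by Seidel \cite{Sei}. We prove the few facts that we need in \S\ref{sec:glue}.

\subsection{Square roots and Calabi--Yau categories with torus actions}
The square root stack of $X\times \PP^1$ along four fibres has $2$-torsion canonical bundle, and its canonical double cover is Calabi--Yau. Both operations make sense for categories, see \S\ref{sec:root} and \S\ref{sec:cover}, and compare \cite{KP,BoD}. We apply them to $\cA$ and two members of each pencil. The torus of rank one local systems on the surface survives, and we obtain our main result.

\begin{theoremstar}[Thm.~\ref{thm:main} and Cor.~\ref{cor:main}]
For all integers $n\ge4$ and $r\ge1$ there are connected, smooth and proper dg categories $\cC$ and $\cD$ over $\CC$ such that:
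\begin{enumerate}
\item $\cC$ is an admissible subcategory of the derived category of a smooth projective variety, and its Serre functor satisfies $S_\cC^2\simeq[2n]$;
\item $\cD=\cC^{\ZZ/2}$ is a Calabi--Yau category of dimension $n$;
\item $\Aut^0(\cC)$ and $\Aut^0(\cD)$ both contain an algebraic torus of dimension $r$.
\end{enumerate}
\end{theoremstar}

Hence both statements in \eqref{eq:calabi} fail, and there is no bound at all on $\dim\HH^1$ in terms of $n$. We do not claim that $\cD$ is an admissible subcategory of a variety.

\subsection{Application to the decomposition theorem}
In \S\ref{sec:BB} we define Beauville--Bogomolov decompositions of categories. The definition allows a twisted abelian factor, a noncommutative simply connected factor, and a finite group acting by arbitrary autoequivalences, subject to a weak freeness condition. We then show that $\cC$ and $\cD$ have no such decomposition as soon as $r>2n$, see Cor.~\ref{cor:BB}.

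\subsection{Convention}
We work over $\CC$. A \emph{category} is a $\ZZ$-graded, smooth, proper and idempotent complete pretriangulated dg category, which we regard as a $\CC$-linear stable $\infty$-category. Functors and their morphisms are taken in this enhanced sense. Thus every functor $F$ has a left adjoint $F^L$ and a right adjoint $F^R$, and morphisms of functors have cones. We write $\fib=\cone[-1]$. We denote by $\Hom^\bullet$ the complex of morphisms, by $\Hom^j$ its cohomology, and we put $\Hom=\Hom^0$. Varieties are connected.

\section{Preliminaries}

\subsection{Generalities}\label{sec:gen}
In a semiorthogonal decomposition $\cA=\langle\cA_1,\ldots,\cA_k\rangle$ we have $\Hom^\bullet(\cA_j,\cA_i)=0$ for $j>i$. Hochschild homology is additive: the inclusions induce $\HH_\bullet(\cA)=\bigoplus_i\HH_\bullet(\cA_i)$. A category is \emph{geometric} if it is an admissible subcategory of the derived category of a smooth projective variety. A gluing of two smooth and proper categories along a finite dimensional bimodule is smooth and proper, and it is geometric if both of them are, by Orlov \cite{Orl}.

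The Serre functor $S_\cA$ is given by the linear dual of the diagonal bimodule. Hence
\begin{equation}\label{eq:HH}
\HH^j(\cA)=\Hom^j(\id,\id),\qquad \HH_j(\cA)^\vee=\Hom^j(\id,S_\cA).
\end{equation}
The category $\cA$ is \emph{connected} if $\HH^0(\cA)=\CC$ and $\HH^j(\cA)=0$ for $j<0$. It is \emph{Calabi--Yau of dimension $n$} if $S_\cA\simeq[n]$.

The autoequivalences of a connected category $\cA$ form a group scheme $\Aut(\cA)$, locally of finite type \cite{TV}, with Lie algebra $\HH^1(\cA)$ \cite{Kel}. For a commutative $\CC$-algebra $R$, an $R$-linear autoequivalence of the base change $\cA_R$ defines an $R$-point of $\Aut(\cA)$.

Let $\cB=D(X)$, where $X$ is smooth and projective of dimension $d$ with trivial canonical bundle. Then $\cB$ is connected, $\HH_j(\cB)=0$ for $j<-d$, and $\HH_{-d}(\cB)=H^d(X,\sO_X)$ is a line. A nonzero functional $\tr$ on this line corresponds by \eqref{eq:HH} to an isomorphism $\id\to S_\cB[-d]$. We call an autoequivalence \emph{volume preserving} if it acts trivially on $\HH_{-d}(\cB)$. These autoequivalences form a group $\Aut^{\vol}(\cB)$, which contains the even shifts and the tensor products with line bundles.

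\subsection{Twists and cotwists}
The \emph{twist} and the \emph{cotwist} of a functor $F$ are
$$T_F=\cone(FF^R\to\id),\qquad C_F=\fib(\id\to F^RF).$$
The functor $F$ is \emph{spherical} if both are equivalences \cite{AL}. For any $F$, the composition $F^R\to F^RFF^R\to F^R$ is the identity, and therefore
\begin{equation}\label{eq:inter}
C_F\,F^R\simeq F^R\,T_F[-2].
\end{equation}

\begin{definition}
Functors $F_1,\ldots,F_k\colon\cA\to\cB$ are \emph{disjoint} if $F_iF_j^R=0$ for all $i\ne j$.
\end{definition}

\begin{lemma}\label{lem:disjoint}
Let $F=(F_1,\ldots,F_k)\colon\cA\to\cB^{\oplus k}$ have disjoint components.
\begin{enumerate}
\item We have $T_F\simeq\bigoplus_i T_{F_i}$ and $C_F\simeq C_{F_1}\cdots C_{F_k}$, with the factors in any order.
\item If $\cB$ is connected and $T_F\simeq[2]$, then $\Hom^j(F,F)=0$ for $j<0$, and $\Hom(F,F)=\CC^k$ is spanned by the identities of the $F_i$.
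\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula for the twist is clear. The product of the cotwists is the total fibre of a cube whose vertices are the ordered products of distinct functors $F_i^RF_i$. Products with at least two factors vanish. So the total fibre is $\fib(\id\to\bigoplus_iF_i^RF_i)$.

(2) We have $\Hom^\bullet(F,F)=\Hom^\bullet(FF^R,\id)$. The exact triangle $\id[1]\to FF^R\to\id$ therefore gives an exact triangle
$\HH^\bullet(\cB)^{\oplus k}\to\Hom^\bullet(F,F)\to\HH^\bullet(\cB)^{\oplus k}[-1]$.
\end{proof}

\subsection{Involutions}\label{sec:inv}
We recall some standard facts on actions of $G=\ZZ/2$. Let $\cC$ be a connected category, $\sigma$ an autoequivalence, and $\theta\colon\sigma^2\to\id$ an isomorphism.
\begin{enumerate}
\item[(a)] The obstruction to extending $\sigma$ to an action of $G$ lies in $H^3(G,\CC^\times)=\{\pm1\}$. It is the ratio of the two isomorphisms $\theta\sigma,\ \sigma\theta\colon\sigma^3\to\sigma$. If it vanishes, the extensions form a torsor under $H^2(G,\CC^\times)$. Likewise the $R$-linear extensions on $\cC_R$ form a torsor under $H^2(G,R^\times)=R^\times/(R^\times)^2$. The equivariant category $\cC^G$ is smooth and proper. See \cite[\S3]{BP}.
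\item[(b)] We have $\HH^\bullet(\cC^G)=\big(\HH^\bullet(\cC)\oplus\Hom^\bullet(\id,\sigma)\big)^G$, see \cite{Per}.
\item[(c)] The category $\cC^G$ is generated by the objects induced from $\cC$. The morphisms between the objects induced from $x$ and $y$ are $\Hom^\bullet(x,y)\oplus\Hom^\bullet(x,\sigma y)$. For this crossed product one has
$$\HH_\bullet(\cC^G)=\HH_\bullet(\cC)_G\oplus\HH_\bullet(\cC,\sigma),$$
see \cite{GJ}. No coinvariants are needed in the second summand, since $\sigma$ acts trivially on the Hochschild homology with coefficients in $\sigma$.
\end{enumerate}

\section{Operations on categories}

In this section we discuss three operations: gluing over a common target, taking a square root, and passing to the canonical double cover. We fix $\cB=D(X)$ as in \S\ref{sec:gen}, with $d=\dim X$, and we put $n=d+1$ throughout.

\subsection{Gluing over a common target}\label{sec:glue}

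\begin{definition}\label{def:glue}
Let $F_1\colon\cA_1\to\cE$ and $F_2\colon\cA_2\to\cE$ be functors. Their \emph{gluing} is the category $\cA$ of triples $(a_1,a_2,\varphi)$, where $a_i\in\cA_i$ and $\varphi\colon F_1a_1\to F_2a_2$, together with the functor
$$F\colon\cA\to\cE,\qquad F(a_1,a_2,\varphi)=\cone(\varphi).$$
\end{definition}

The complex of morphisms from $(a_1,a_2,\varphi)$ to $(a_1',a_2',\varphi')$ is
\begin{equation}\label{eq:hom}
\fib\big(\Hom^\bullet(a_1,a_1')\oplus\Hom^\bullet(a_2,a_2')\to\Hom^\bullet(F_1a_1,F_2a_2')\big).
\end{equation}
The embeddings $i_1(a_1)=(a_1[-1],0,0)$ and $i_2(a_2)=(0,a_2,0)$ give a semiorthogonal decomposition $\cA=\langle\cA_1,\cA_2\rangle$, with $Fi_1=F_1$ and $Fi_2=F_2$. By \eqref{eq:hom}, the functor $F$ induces an isomorphism $\Hom^\bullet(i_1a_1,i_2a_2)\simeq\Hom^\bullet(F_1a_1,F_2a_2)$. More than two functors are glued successively from left to right.

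\begin{lemma}[cf. \cite{AA,HLS,Bar}]\label{lem:twist}
In this situation $T_F\simeq T_{F_1}T_{F_2}$.
\end{lemma}

\begin{proof}
Since $i_2^RF^R=F_2^R$, the decomposition triangle of $F^R$ is
$$i_2F_2^R\to F^R\to i_1i_1^LF^R .$$
After applying $F$, the counit maps it to the triangle $F_2F_2^R\to\id\to T_{F_2}$, by the identity on the first terms. Hence $T_F\simeq\cone(F_1i_1^LF^R\to T_{F_2})$.

Now apply $\Hom^\bullet(i_1a_1,-)$ to the first triangle and $\Hom^\bullet(F_1a_1,-)$ to the second. The induced map is an isomorphism on the first terms by the property of $F$ noted above, and on the second terms by adjunction. So it is an isomorphism on the third terms, which means that $i_1^LF^R\simeq F_1^RT_{F_2}$. Therefore $T_F\simeq\cone(F_1F_1^RT_{F_2}\to T_{F_2})=T_{F_1}T_{F_2}$.
\end{proof}

\begin{example}\label{ex:f}
For an autoequivalence $\Phi$ of $\cB$, let $f_\Phi=(\id,\Phi)\colon\cB\to\cB^{\oplus2}$. Then $f_\Phi^R(b,b')=b\oplus\Phi^{-1}b'$, and the counit is the projection $(b\oplus\Phi^{-1}b',\ \Phi b\oplus b')\to(b,b')$. Hence
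\begin{equation}\label{eq:Tf}
T_{f_\Phi}(b,b')=(\Phi^{-1}b',\ \Phi b)[1].
\end{equation}
\end{example}

The next proposition says that a gluing of such functors behaves like the restriction to an anticanonical divisor of an $n$-fold.

\begin{proposition}\label{prop:anticanonical}
Let $F\colon\cA\to\cB^{\oplus2}$ be the gluing of $f_{\Phi_1},\ldots,f_{\Phi_k}$, where $\Phi_j\in\Aut^{\vol}(\cB)$. Then $C_F\simeq S_\cA[-n]$.
\end{proposition}

\begin{proof}
Write $\cA=\langle\cB_1,\ldots,\cB_k\rangle$, with $\cB_j\simeq\cB$. Trivialize the Serre functor of $\cB^{\oplus2}$ by the functional $\omega=(\tr,-\tr)$. This gives morphisms of bimodules
$$\Hom^\bullet(a,a')\xrightarrow{\ u\ }\Hom^\bullet(Fa,Fa')\simeq\Hom^\bullet(Fa',Fa)^\vee[-d]\xrightarrow{\ v\ }\Hom^\bullet(a',a)^\vee[-d],$$
where $u$ is induced by $F$ and $v$ is dual to $u$. In other words we have morphisms of functors $\id\to F^RF\to S_\cA[-d]$.

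Under \eqref{eq:HH}, the composition $vu$ corresponds to the pullback of $\omega$ to $\HH_{-d}(\cA)=\bigoplus_j\HH_{-d}(\cB_j)$. The $j$-th component of this pullback is $\tr-\tr\circ\,\Phi_{j*}=0$. So $vu=0$, and $v$ factors through a morphism $\bar v\colon\cone(u)\to S_\cA[-d]$.

It suffices to check that $\bar v$ is an isomorphism for $a\in\cB_i$ and $a'\in\cB_j$.
\begin{itemize}
\item If $i<j$, then $u$ is an isomorphism and the target of $v$ is zero.
\item If $i>j$, then the source of $u$ is zero and $v$ is an isomorphism.
\item If $i=j$, let $h$ be the total dimension of the cohomology of $\Hom^\bullet(a,a')$. The three terms have cohomology of total dimensions $h$, $2h$ and $h$. Since the first component of $f_{\Phi_j}$ is the identity, $u$ is injective and $v$ is surjective on cohomology. So $\bar v$ is a surjection between spaces of dimension $h$.
\end{itemize}
Thus $C_F=\cone(u)[-1]\simeq S_\cA[-d-1]$.
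\end{proof}

\subsection{Square roots}\label{sec:root}

\begin{definition}\label{def:root}
The \emph{square root} of $\cA$ along a functor $H\colon\cA\to\cE$ is the category obtained by gluing $H$ and $\id_\cE$. Its objects are the triples $(a,e,\psi)$, where $\psi\colon Ha\to e$.
\end{definition}

If $H$ is the restriction to a smooth divisor, this is the derived category of the square root stack, see \cite{BoD}. The assumptions below are those satisfied by a divisor in $|-2K|$ with trivial normal bundle.

\begin{proposition}\label{prop:root}
Let $\cA$ be connected, and let $H=(F_1,\ldots,F_k)\colon\cA\to\cE=\cB^{\oplus k}$ have disjoint components. Assume that
$$T_H\simeq[2]\qquad\text{and}\qquad C_H\simeq S_\cA^2[-2n].$$
Let $\cC$ be the square root of $\cA$ along $H$. Then:
\begin{enumerate}
\item $S_\cC^2\simeq[2n]$;
\item $\cC$ is connected;
\item if $a\in\cA$ satisfies $Ha=0$, then $S_\cC(a,0,0)\simeq(S_\cA a,0,0)$.
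\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the functors sending $(a,e,\psi)$ to $a$ and to $e$. Consider the four embeddings
$$\alpha(a)=(a,0,0),\quad\alpha'(a)=(a,Ha,\id),\quad\beta(e)=(0,e,0),\quad\beta'(e)=(H^Re,e,\mathrm{counit}).$$
By \eqref{eq:hom} there are adjunctions $\alpha'\dashv p\dashv\alpha$ and $\beta\dashv q\dashv\beta'$, and
$$\alpha^R(a,e,\psi)=\fib(a\to H^Re),\qquad\beta^L(a,e,\psi)=\cone(\psi).$$
In particular $\alpha^R\alpha'=C_H$, $\ \beta^L\beta'=T_H$ and $\beta^L\alpha=H[1]$. There are semiorthogonal decompositions
\begin{equation}\label{eq:four}
\cC=\langle\beta'\cE,\alpha\cA\rangle=\langle\alpha\cA,\beta\cE\rangle=\langle\beta\cE,\alpha'\cA\rangle=\langle\alpha'\cA,\beta'\cE\rangle .
\end{equation}
The first three exist for any $H$. The last one expresses the $4$-periodicity of the gluing along a spherical functor \cite{HLS,DKSS}, and $H$ is spherical by assumption.

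\medskip\noindent{\em Step 1. The Serre functor on the components.}
For any functor $F$ one has $F^RS\simeq SF^L$. Applied to $p$ and $q$ this gives
$$S_\cC\,\alpha'\simeq\alpha\, S_\cA,\qquad S_\cC\,\beta\simeq\beta'S_\cE .$$
If $Ha=0$ then $\alpha a=\alpha'a$, so (3) follows.

By \eqref{eq:four}, $S_\cC$ maps $\alpha\cA$ to $(\beta'\cE)^\perp=\alpha'\cA$, and it maps $\beta'\cE$ to $(\alpha'\cA)^\perp=\beta\cE$. The same formula, applied to $\alpha$ and $\beta$, gives $\alpha^RS_\cC\alpha\simeq S_\cA$ and $qS_\cC\beta'\simeq S_\cE\beta^L\beta'$. Hence
$$S_\cC\,\alpha\simeq\alpha'\,C_H^{-1}S_\cA,\qquad S_\cC\,\beta'\simeq\beta\,S_\cE T_H .$$
Put $\Theta=S_\cC^2[-2n]$. Since $S_\cE\simeq[d]$, we conclude that
$$\Theta\alpha\simeq\alpha\,S_\cA C_H^{-1}S_\cA[-2n]\simeq\alpha,\qquad \Theta\beta\simeq\beta\,S_\cE T_HS_\cE[-2n]\simeq\beta .$$

\medskip\noindent{\em Step 2. $\Theta$ is the identity.}
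There is an exact triangle of functors
\begin{equation}\label{eq:triangle}
\beta q\to\id\to\alpha p\xrightarrow{\ \delta\ }\beta q[1].
\end{equation}
Applying $\Theta$ and using Step 1, we get $\Theta\simeq\fib(\delta')$ for some $\delta'\colon\alpha p\to\beta q[1]$. By adjunction and Lem.~\ref{lem:disjoint},
$$\Hom(\alpha p,\beta q[1])=\Hom(Hp,q)=\Hom(H,q\alpha')=\Hom(H,H)=\CC^k .$$
The $k$ coordinates correspond to the summands of $q=q_1\oplus\cdots\oplus q_k$.

Suppose that the $i$-th coordinate of $\delta'$ vanishes. Then $\beta q_i$ is a direct summand of $\Theta$. Since $T_{F_i}\simeq[2]$, there is an object $a$ with $F_ia\ne0$, and $\Theta\alpha'a$ then has a nonzero direct summand in $\beta\cE$. This is impossible, because the equivalence $\Theta$ preserves $\beta\cE$, hence also ${}^\perp(\beta\cE)=\alpha'\cA$. So all coordinates of $\delta'$ are nonzero, and the same argument applies to $\delta$. Thus $\delta$ and $\delta'$ differ by an automorphism of $q$, and $\Theta\simeq\id$. This proves (1).

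\medskip\noindent{\em Step 3. Connectedness.}
Apply $\Hom^\bullet(\id,-)$ to \eqref{eq:triangle}. We have
\begin{align*}
\Hom^\bullet(\id,\alpha p)&=\Hom^\bullet(p,p)=\Hom^\bullet(\id,p\alpha')=\HH^\bullet(\cA),\\
\Hom^\bullet(\id,\beta q)&=\Hom^\bullet(\beta^L,q)=\Hom^\bullet(\beta^L\beta',\id)=\HH^\bullet(\cE)[-2].
\end{align*}
The second complex has no cohomology in degrees $\le1$. So $\HH^j(\cC)=\HH^j(\cA)$ for $j\le0$.
\end{proof}

\subsection{Canonical double cover}\label{sec:cover}

\begin{proposition}\label{prop:cover}
Let $\cC$ be a connected category with $S_\cC^2\simeq[2n]$. Assume that $\HH_j(\cC)=0$ for $j\le-n$, and that there is an object $x$ with $\Hom(x,x)=\CC$ and $S_\cC x\simeq x[n]$. Then $\sigma=S_\cC[-n]$ generates an action of $\ZZ/2$, and for $\cD=\cC^{\ZZ/2}$ the following hold.
\begin{enumerate}
\item $\cD$ is a connected Calabi--Yau category of dimension $n$.
\item If $\Aut(\cC)$ contains a torus of dimension $r$ which is the image of a homomorphism $\TT\to\Aut(\cC)$, where $\TT=\operatorname{Spec}R$ is a torus and the homomorphism is given by an $R$-linear autoequivalence $\gamma$ of $\cC_R$, then $\Aut(\cD)$ contains a torus of dimension $r$.
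\end{enumerate}
\end{proposition}

\begin{proof}
Choose isomorphisms $\theta\colon\sigma^2\to\id$ and $\varphi\colon\sigma x\to x$. Then $\theta_x=\lambda\,\varphi\circ\sigma(\varphi)$ for a scalar $\lambda$. By naturality of $\theta$,
$$\theta_{\sigma x}=\varphi^{-1}\circ\theta_x\circ\sigma^2(\varphi)=\lambda\,\sigma(\varphi)\circ\sigma^2(\varphi)=\sigma(\theta_x).$$
So the obstruction of \S\ref{sec:inv}(a) vanishes.

(1) For $j\le0$ we have $\Hom^j(\id,\sigma)=\HH_{j-n}(\cC)^\vee=0$. Hence $\cD$ is connected, by \S\ref{sec:inv}(b).

As in \eqref{eq:HH}, the identity $\sigma\to S_\cC[-n]$ corresponds to a functional $\tau$ on $\HH_{-n}(\cC,\sigma)$. It induces perfect pairings $\Hom^\bullet(y,\sigma z)\otimes\Hom^\bullet(z,y)\to\CC[-n]$. Extend $\tau$ by zero to $\HH_{-n}(\cD)$, using \S\ref{sec:inv}(c). For the objects induced from $y$ and $z$, the resulting pairing between
$$\Hom^\bullet(y,z)\oplus\Hom^\bullet(y,\sigma z)\qquad\text{and}\qquad\Hom^\bullet(z,y)\oplus\Hom^\bullet(z,\sigma y)$$
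is the sum of two of these perfect pairings. The induced objects generate $\cD$. So the morphism $\id\to S_\cD[-n]$ defined by $\tau$ is an isomorphism.

(2) The autoequivalence $\gamma$ commutes with the relative Serre functor of $\cC_R$. So the $R$-linear action of $\ZZ/2$ and its conjugate by $\gamma$ have isomorphic generators, and differ by a class in $R^\times/(R^\times)^2$. Every unit of $R$ is a constant multiple of a character. Hence this class vanishes after pulling $\gamma$ back along $t\mapsto t^2$, which does not change the image of $\TT$. Then $\gamma$ is equivariant, and induces an $R$-linear autoequivalence $\tilde\gamma$ of $\cD_R$. It satisfies $\pi\tilde\gamma\simeq\gamma\pi$, where $\pi\colon\cD\to\cC$ is the forgetful functor.

The autoequivalences of $\cD$ induced by equivariant structures on $\id_\cC$ are the twists by the two characters of $\ZZ/2$. So we may assume that $\tilde\gamma_1\simeq\id$. The morphism $(t,t')\mapsto\tilde\gamma_t\tilde\gamma_{t'}\tilde\gamma_{tt'}^{-1}$ takes at most two values on the connected variety $\TT\times\TT$, so it is constant. Thus $\tilde\gamma$ is a homomorphism $\TT\to\Aut(\cD)$.

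If $\tilde\gamma_t\simeq\id$, then $\gamma_t\pi\simeq\pi$. Composing with the induction functor gives $\gamma_t\oplus\gamma_t\sigma\simeq\id\oplus\,\sigma$. All four summands have only scalar endomorphisms, so $\gamma_t\simeq\id$ or $\gamma_t\simeq\sigma$ by the Krull--Schmidt theorem. Hence the image of $\tilde\gamma$ is a torus of dimension at least $r$.
\end{proof}

\section{Calabi--Yau categories with torus actions}

\begin{definition}\label{def:genus}
Let $\cB=D(X)$ be as in \S\ref{sec:gen}. We say that $\cB$ has a \emph{relation of genus $g$} if the shift $[-4g]$ is a product of $g$ commutators in $\Aut^{\vol}(\cB)$.
\end{definition}

\subsection{Shifts as products of commutators}

\begin{proposition}\label{prop:comm}
Let $E$ be an elliptic curve, let $d\ge3$, and let $m\ge8$ be even. Then $D(E^d)$ has a relation of genus $g=dm/2$.
\end{proposition}

\begin{proof}
\noindent{\em Step 1. One factor.}
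Let $o\in E$ be the origin. Let $A$ be the spherical twist of $D(E)$ along $\sO_E$, and let $B=-\otimes\sO_E(o)$, which is the spherical twist along $\sO_o$. Both act trivially on $\HH_{-1}(E)$, as they act trivially on odd cohomology. By Seidel--Thomas \cite{ST},
$$ABA=BAB,\qquad (AB)^6=[2].$$
The braid relation implies that $Z=(AB)^3=(AB^2)^2$ commutes with $A$ and $B$, and that $ABA^{-1}=B^{-1}AB$. Let $K$ be the commutator of $AB^{-1}$ and $B^{-1}A$. Then
$$K=AB^{-2}(ABA^{-1})A^{-1}B=AB^{-3}(ABA^{-1})B=AB^{-4}AB^2=AB^{-6}A^{-1}\cdot Z .$$
Therefore
\begin{equation}\label{eq:E}
[2m]=K^{2m}\cdot AB^{12m}A^{-1}.
\end{equation}
By Culler \cite{Cul}, in any group the $N$-th power of a commutator is a product of $\lfloor N/2\rfloor+1$ commutators. So $K^{2m}$ is a product of $m+1$ commutators in the group generated by $A$ and $B$.

\medskip\noindent{\em Step 2. The diagonal action.}
The map $\Phi\mapsto\Phi^{\boxtimes d}$ is a homomorphism from $\Aut^{\vol}(D(E))$ to $\Aut^{\vol}(D(E^d))$. It sends $[2m]$ to $[2dm]$. It sends $B$ to the tensor product with $\sL_1\otimes\cdots\otimes\sL_d$, where $\sL_i$ is the pullback of $\sO_E(o)$ from the $i$-th factor.

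Every even power of $\sL_i$ is a single commutator. Indeed, choose $j\ne i$, and let $\sP$ be the pullback along $(x_i,x_j)\colon E^d\to E^2$ of the Mumford bundle
$$\sO_{E^2}\big(\{x+y=o\}-\{x=o\}-\{y=o\}\big).$$
This bundle is biadditive by the theorem of the cube, and it restricts to $\sO_E(2o)$ on the diagonal. The automorphism $\psi\colon x_j\mapsto x_j+x_i$ of $E^d$ is volume preserving, and $\psi^*\sP\simeq\sP\otimes\sL_i^{2}$. So the commutator of $\psi^*$ and $-\otimes\sP^{6m}$ is $-\otimes\sL_i^{12m}$.

By \eqref{eq:E}, the shift $[2dm]=[4g]$ is a product of $m+1+d$ commutators, and so is its inverse. Finally $m+1+d\le dm/2$, because $m(d-2)\ge8(d-2)\ge2d+2$.
\end{proof}

\begin{lemma}\label{lem:words}
If $\cB$ has a relation of genus $g$, then there are $\Phi_1,\ldots,\Phi_{2g+1}\in\Aut^{\vol}(\cB)$ for which both alternating products
$$w=\Phi_1\Phi_2^{-1}\Phi_3\cdots\Phi_{2g+1}\qquad\text{and}\qquad w'=\Phi_1^{-1}\Phi_2\Phi_3^{-1}\cdots\Phi_{2g+1}^{-1}$$
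are isomorphic to $[-2g]$.
\end{lemma}

\begin{proof}
Consider two operations on sequences of odd length.
\begin{itemize}
\item Replacing every $\Phi_j$ by $\Psi\Phi_j$ changes $(w,w')$ to $(\Psi w,w'\Psi^{-1})$. This preserves $w'w$, and allows us to give $w$ any value.
\item Appending two terms $\Psi_1,\Psi_2$ changes $(w,w')$ to $(w\Psi_1^{-1}\Psi_2,\ w'\Psi_1\Psi_2^{-1})$. If $w=\id$, this multiplies $w'w$ by the commutator $\Psi_1\Psi_2^{-1}\Psi_1^{-1}\Psi_2$.
\end{itemize}
Start from the sequence $(\id)$ and alternate the two operations. We obtain a sequence of length $2g+1$ for which $w'w$ is any given product of $g$ commutators, for instance $[-4g]$. Then use the first operation to make $w=[-2g]$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $d=n-1$ with trivial canonical bundle. Suppose that $\cB=D(X)$ has a relation of genus $g$. Then there is a connected geometric category $\cC$ with $S_\cC^2\simeq[2n]$, such that $S_\cC[-n]$ generates an action of $\ZZ/2$ and $\cD=\cC^{\ZZ/2}$ is a connected Calabi--Yau category of dimension $n$. Each of $\Aut^0(\cC)$ and $\Aut^0(\cD)$ contains a torus of dimension at least $2g-2$.
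\end{theorem}

Together with Prop.~\ref{prop:comm} this gives the theorem of the introduction:

\begin{corollary}\label{cor:main}
For every $n\ge4$ there are such categories $\cC$ and $\cD$ for which the tori have arbitrarily large dimension. \qed
\end{corollary}

We fix some notation for the proof. Choose $\Phi_1,\ldots,\Phi_{2g+1}$ as in Lem.~\ref{lem:words}, and let
$$G=(G^+,G^-)\colon\cA'\to\cB^{\oplus2}$$
be the gluing of $f_{\Phi_1},\ldots,f_{\Phi_{2g+1}}$. By Lem.~\ref{lem:twist} and \eqref{eq:Tf},
\begin{equation}\label{eq:TG}
T_G(b,b')\simeq(w'b',\,wb)[2g+1]\simeq(b',b)[1].
\end{equation}
Let $J^\pm$ be the right adjoint of $G^\pm$. The triangle $GG^R\to\id\to T_G$ is a triangle of $2\times2$ matrices of endofunctors of $\cB$. Its diagonal entries show that the counits $\varepsilon^\pm\colon G^\pm J^\pm\to\id$ are isomorphisms, so that $J^\pm$ is fully faithful. Its off-diagonal entries show that $G^\mp J^\pm\simeq\id$. By adjunction it follows that
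\begin{equation}\label{eq:lines}
\Hom^\bullet(G^+,G^-)\simeq\HH^\bullet(\cB)\simeq\Hom^\bullet(G^-,G^+).
\end{equation}
The lines $\Hom(G^+,G^-)$ and $\Hom(G^-,G^+)$ are spanned by the morphisms induced by the units,
$$\mu\colon G^+\to G^+J^-G^-\simeq G^-,\qquad\nu\colon G^-\to G^-J^+G^+\simeq G^+ .$$
Since $J^\pm$ is fully faithful, $\mu J^-$ and $\nu J^+$ are isomorphisms. The endomorphisms $(\mu\nu)J^-$ of $G^-J^-\simeq\id$ and $(\nu\mu)J^+$ of $G^+J^+\simeq\id$ are scalars. We rescale $\nu$ so that both scalars have absolute value less than $1/4$.

Now let $F\colon\cA\to\cB^{\oplus2}$ be the gluing of $G$ and $f_{\id}$. An object of $\cA$ is a quadruple
$$(a,b,\varphi^+,\varphi^-),\qquad a\in\cA',\quad b\in\cB,\quad\varphi^\pm\colon G^\pm a\to b .$$
For $s\in\CC$ we define functors $F^\pm_s\colon\cA\to\cB$ by
$$F_s^+(a,b,\varphi^+,\varphi^-)=\cone(\varphi^++s\,\varphi^-\mu),\qquad F_s^-(a,b,\varphi^+,\varphi^-)=\cone(\varphi^-+s\,\varphi^+\nu).$$
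Thus $F=(F_0^+,F_0^-)$. Finally, let $\cC$ be the square root of $\cA$ along
$$H=(F_0^+,F_0^-,F_1^+,F_1^-)\colon\cA\to\cB^{\oplus4}.$$

\begin{lemma}\label{lem:pencil}
The six functors $F_s^\pm$ with $s\in\{0,1,2\}$ are disjoint. For all $s$ and $s'$,
$$T_{F_s^\pm}\simeq[2]\qquad\text{and}\qquad C_{F_s^+}\,C_{F_{s'}^-}\simeq S_\cA[-n].$$
\end{lemma}

\begin{lemma}\label{lem:connected}
The category $\cA$ is connected.
\end{lemma}

\begin{lemma}\label{lem:torus}
There are a torus $\TT=\operatorname{Spec}R$ and an $R$-linear autoequivalence of $\cC_R$ which defines a homomorphism $\TT\to\Aut(\cC)$ with image of dimension at least $2g-2$.
\end{lemma}

We postpone the proofs of the three lemmas, and first derive the theorem from them.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lem.~\ref{lem:pencil} and Lem.~\ref{lem:disjoint} we have $T_H\simeq[2]$ and $C_H\simeq S_\cA^2[-2n]$. By Lem.~\ref{lem:connected} and Prop.~\ref{prop:root}, the category $\cC$ is connected and $S_\cC^2\simeq[2n]$. It is glued from $2g+6$ copies of $\cB$. So it is geometric, and $\HH_j(\cC)=\HH_j(\cB)^{\oplus(2g+6)}$ vanishes for $j\le-n$.

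It remains to find the object required in Prop.~\ref{prop:cover}. Put $y=(F_2^+)^R\sO_X\in\cA$. Since $T_{F_2^+}\simeq[2]$, there is an exact triangle $\sO_X[1]\to F_2^+y\to\sO_X$. Hence
$$\Hom(y,y)=\Hom(F_2^+y,\sO_X)=\CC .$$
By disjointness $Hy=0$, and in particular $C_{F_0^-}\,y\simeq y$. So Lem.~\ref{lem:pencil} and \eqref{eq:inter} give
$$S_\cA\,y[-n]\simeq C_{F_2^+}\,y\simeq y .$$
By Prop.~\ref{prop:root}(3), the object $x=(y,0,0)$ of $\cC$ satisfies $\Hom(x,x)=\CC$ and $S_\cC x\simeq x[n]$. The remaining assertions now follow from Prop.~\ref{prop:cover} and Lem.~\ref{lem:torus}.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:pencil}]
The unipotent automorphisms of the functor $G^+\oplus G^-$ defined by $s\mu$ and $s\nu$ induce autoequivalences of $\cA$:
$$U_s^+\colon(\varphi^+,\varphi^-)\mapsto(\varphi^++s\varphi^-\mu,\ \varphi^-),\qquad U_s^-\colon(\varphi^+,\varphi^-)\mapsto(\varphi^+,\ \varphi^-+s\varphi^+\nu).$$
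They satisfy
\begin{equation}\label{eq:U}
FU_s^+\simeq(F_s^+,F_0^-),\qquad FU_s^-\simeq(F_0^+,F_s^-).
\end{equation}

\medskip\noindent{\em Step 1. Disjointness.}
Let $e\in\cB$. By \eqref{eq:hom}, the complex of morphisms from $(a,b,\varphi^+,\varphi^-)$ to $(J^-e,e,0,\varepsilon^-)$ is
$$\fib\big(\Hom^\bullet(G^-a,e)\oplus\Hom^\bullet(b,e)\to\Hom^\bullet(G^+a,e)\oplus\Hom^\bullet(G^-a,e)\big).$$
The two copies of $\Hom^\bullet(G^-a,e)$ cancel, and what remains is $\Hom^\bullet(\cone(\varphi^+),e)$. So this quadruple is $(F_0^+)^Re$. By \eqref{eq:U} we get
$$(F_s^+)^Re=U^+_{-s}(F_0^+)^Re=(J^-e,\ e,\ -s\,\varepsilon^-\mu,\ \varepsilon^-).$$
It follows that
$$F_{s'}^+(F_s^+)^Re=\cone\big((s'-s)\,\varepsilon^-\mu\big),\qquad F_{s'}^-(F_s^+)^Re=\cone\big(\varepsilon^-(1-ss'\mu\nu)\big),$$
where $\mu$ and $\nu$ are evaluated at $J^-e$. The first cone vanishes for $s\ne s'$, because $\mu J^-$ is an isomorphism. The second vanishes for $s,s'\in\{0,1,2\}$, by the normalization of $\nu$. The same argument applies with the signs exchanged.

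\medskip\noindent{\em Step 2. Twists and cotwists.}
By Lem.~\ref{lem:twist}, \eqref{eq:Tf} and \eqref{eq:TG} we have $T_F\simeq T_G\,T_{f_{\id}}\simeq[2]$. By Prop.~\ref{prop:anticanonical} we have $C_F\simeq S_\cA[-n]$. Composing $F$ with an autoequivalence of $\cA$ leaves its twist unchanged and conjugates its cotwist, and $S_\cA$ commutes with all autoequivalences. So both functors in \eqref{eq:U} also have twist $[2]$ and cotwist $S_\cA[-n]$.

Now Lem.~\ref{lem:disjoint} gives $T_{F_s^\pm}\simeq[2]$. It also shows that the product of $C_{F_s^+}$ and $C_{F_0^-}$, in either order, is $S_\cA[-n]$. So these functors are invertible, and $C_{F_s^+}\simeq C_{F_0^+}$. In the same way $C_{F_s^-}\simeq C_{F_0^-}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:connected}]
Apply $\Hom^\bullet(\id,-)$ to the exact triangle $S_\cA[-n]\to\id\to F^RF$. By \eqref{eq:HH} we get exact sequences
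$$\HH_{j-n}(\cA)^\vee\to\HH^j(\cA)\to\Hom^j(F,F).$$
For $j\le0$ the first term vanishes, since $\cA$ is glued from copies of $\cB$. By Lem.~\ref{lem:disjoint}, $\HH^j(\cA)=0$ for $j<0$, and an element of $\HH^0(\cA)$ is determined by the two scalars by which it acts on $F_0^+$ and $F_0^-$. Both functors restrict to the identity on the last component $\cB\subset\cA$. So the two scalars are equal, and $\HH^0(\cA)=\CC$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:torus}]
By a \emph{symmetry over $R$} of a functor $P$ we mean a pair $(\gamma,\iota)$, where $\gamma$ is an $R$-linear autoequivalence of the source of $P_R$ and $\iota\colon P_R\gamma\to P_R$ is an isomorphism. Symmetries $(\gamma_1,\iota_1)$ and $(\gamma_2,\iota_2)$ of two functors with a common target induce a symmetry of their gluing, by
$$(a_1,a_2,\varphi)\mapsto(\gamma_1a_1,\ \gamma_2a_2,\ \iota_2^{-1}\varphi\,\iota_1).$$
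This construction is compatible with composition and with base change.

\medskip\noindent{\em Step 1. The action on $\cA'$.}
Let $\TT_0=\GG_m^{2g+1}=\operatorname{Spec}R_0$, with coordinates $t_j$. The identity of $\cB$ and the automorphism $(1,t_j)$ of $f_{\Phi_j}$ form a symmetry of $f_{\Phi_j}$ over $R_0$. Gluing these, we obtain a symmetry $(\gamma,(\iota^+,\iota^-))$ of $G$, and a homomorphism $\TT_0\to\Aut(\cA')$.

The functor $\gamma_t$ is the identity on each component $\cB_j$ of $\cA'$. For $i<j$, $b\in\cB_i$ and $b'\in\cB_j$, it acts on
$$\Hom^\bullet_{\cA'}(b,b')=\Hom^\bullet_\cB(b,b')\oplus\Hom^\bullet_\cB(\Phi_ib,\Phi_jb')$$
by $(1,t_i/t_j)$. Suppose that $\gamma_t\simeq\id$. Such an isomorphism restricts to a scalar $\lambda_j\in\HH^0(\cB)$ on each $\cB_j$. Naturality with respect to the first summand gives $\lambda_i=\lambda_j$, and then the second summand gives $t_i=t_j$. So the kernel of $\TT_0\to\Aut(\cA')$ has dimension at most one.

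\medskip\noindent{\em Step 2. Extension to $\cC$.}
By \eqref{eq:lines}, the morphisms $G^+_{R_0}\to G^-_{R_0}$ form a free $R_0$-module with generator $\mu$. The symmetry acts on this module by an automorphism. So
$$\iota^-\circ\mu\gamma=\chi\cdot\mu\circ\iota^+$$
for a unit $\chi\in R_0$. Since $\chi(1)=1$, this unit is a character of $\TT_0$. In the same way $\nu$ determines a character $\chi'$. Let $\TT=\operatorname{Spec}R$ be the identity component of $\ker\chi\cap\ker\chi'$. Then $\dim\TT\ge2g-1$.

Over $R$, glue the symmetry of $G$ with the trivial symmetry of $f_{\id}$. This extends $\gamma$ to $\cA_R$, by the formula $(a,b,\varphi^\pm)\mapsto(\gamma a,b,\varphi^\pm\iota^\pm)$. Since $\chi=1$ on $\TT$, the morphism
$$\varphi^+\iota^++s\,\varphi^-\iota^-\circ\mu\gamma\qquad\text{is functorially homotopic to}\qquad(\varphi^++s\,\varphi^-\mu)\,\iota^+ .$$
So $F_s^+\gamma\simeq F_s^+$, and similarly $F_s^-\gamma\simeq F_s^-$. Thus we get a symmetry of $H$ over $R$. Gluing it with the trivial symmetry of the identity of $\cB^{\oplus4}$, we extend $\gamma$ to $\cC_R$.

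For $t\in\TT(\CC)$, any two isomorphisms $H\gamma_t\simeq H$ differ by four scalars, by Lem.~\ref{lem:disjoint}. These scalars are induced by an automorphism of the identity functor of $\cB^{\oplus4}$. So the extension of $\gamma_t$ to $\cC$ is, up to isomorphism, independent of this choice. Hence the morphism $\TT\to\Aut(\cC)$ is a homomorphism. The extension preserves $\cA'\subset\cC$ and restricts to $\gamma_t$ there. By Step 1 the kernel has dimension at most one, and the image has dimension at least $2g-2$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\subsection{Application to the decomposition theorem}\label{sec:BB}

\begin{definition}\label{def:BB}
A \emph{Beauville--Bogomolov decomposition} of a connected category $\cD$ is an equivalence
$$\cD\simeq\big(D(Y,\alpha)\otimes\cD'\big)^\Gamma,$$
where:
\begin{enumerate}
\item $Y$ is an abelian variety and $\alpha$ is a Brauer class on it;
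\item $\cD'$ is a connected Calabi--Yau category with $\HH^1(\cD')=0$;
\item $\Gamma$ is a finite group acting on the tensor product, such that $\Hom^1(\id,h)=0$ for the autoequivalence given by any element $h\ne1$ of $\Gamma$.
\end{enumerate}
\end{definition}

For an automorphism $h$ of a variety without fixed points, the whole complex $\Hom^\bullet(\id,h^*)$ vanishes. So by \cite{Bog,Bea}, the derived category of any smooth projective variety with torsion canonical bundle has such a decomposition.

\begin{corollary}\label{cor:BB}
For every $n\ge4$ there are a connected Calabi--Yau category $\cD$ of dimension $n$, and a connected geometric category $\cC$ with $S_\cC^2\simeq[2n]$, which have no Beauville--Bogomolov decomposition.
\end{corollary}

\begin{proof}
Suppose that a category with $S^2\simeq[2n]$ has a decomposition as in Def.~\ref{def:BB}, and let $n'$ be the dimension of $\cD'$. The left and right adjoints of the forgetful functor coincide, so it commutes with Serre functors. Hence $n=\dim Y+n'$.

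The Mukai pairing on $\HH_\bullet(\cD')$ is nondegenerate \cite{Shk}. Together with \eqref{eq:HH} this gives $\dim\HH^{2n'}(\cD')=\dim\HH^0(\cD')=1$. As $\cD'$ is connected, $n'\ge0$, and so $\dim Y\le n$.

By \cite{Per} and condition (3), the group $\HH^1$ of the equivariant category is the invariant part of $\HH^1(D(Y,\alpha)\otimes\cD')$. By the K\"unneth formula and condition (2), the latter is $\HH^1(D(Y,\alpha))$. The local-to-global spectral sequence bounds its dimension by $h^1(\sO_Y)+h^0(T_Y)\le2n$. On the other hand, $\HH^1$ is the Lie algebra of $\Aut^0$, and for the categories of Cor.~\ref{cor:main} its dimension can be made larger than $2n$.
\end{proof}

\subsection{Examples}

\begin{example}[The commutative case]
Every $\cB=D(X)$ has a relation of genus $0$. Then $\cA'=\cB$ and $\cA=D(X\times\PP^1)$, and the components of $H$ are the restrictions to four fibres. So $\cC=D(X\times[E'/\pm1])$ and $\cD=D(X\times E')$, where $E'$ is the elliptic curve branched over the four points. In this case there is no torus.
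\end{example}

\begin{example}[Dimension four]
Take $X=E^3$ and $m=8$ in Prop.~\ref{prop:comm}, so that $g=12$. The category $\cC$ has a semiorthogonal decomposition into $30$ copies of $D(E^3)$, and $S_\cC^2\simeq[8]$. Its double cover $\cD$ is a Calabi--Yau category of dimension $4$ with a faithful action of $\GG_m^{22}$. For a fourfold with trivial canonical bundle, $\HH^1$ has dimension at most $8$.
\end{example}

\begin{remark}\label{rmk:low}
The count in Prop.~\ref{prop:comm} requires $d\ge3$: the shift $[2dm]$ costs about $m$ commutators, and only $dm/2$ are allowed. Lower bounds of Milnor--Wood type for this cost come from quasimorphisms on the group of autoequivalences, such as the shifting numbers of Fan--Filip \cite{FF}. For this reason we do not expect relations of positive genus on abelian or K3 surfaces. We do not know whether \eqref{eq:calabi} holds for all Calabi--Yau categories of dimension at most three.
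\end{remark}

\begin{thebibliography}{DKSS}

\bibitem[AA]{AA} N.~Addington and P.~Aspinwall, \emph{Categories of massless D-branes and del Pezzo surfaces}, J. High Energy Phys. (2013), no.~7, 176.

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[AS]{AS} D.~Auroux and I.~Smith, \emph{Fukaya categories of surfaces, spherical objects and mapping class groups}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[Bar]{Bar} F.~Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.

\bibitem[BP]{BP} A.~Bayer and A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. \textbf{800} (2023).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

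\bibitem[BoD]{BoD} A.~Bodzenta and W.~Donovan, \emph{Root stacks and periodic decompositions}, Manuscripta Math. (2024).

\bibitem[Bog]{Bog} F.~Bogomolov, \emph{The decomposition of K\"ahler manifolds with a trivial canonical class}, Mat. Sb. \textbf{93} (1974).

\bibitem[BD]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. \textbf{155} (2019).

\bibitem[Cal]{Cal} E.~Calabi, \emph{On K\"ahler manifolds with vanishing canonical class}, in: Algebraic geometry and topology, a symposium in honor of S.~Lefschetz, Princeton Univ. Press, 1957.

\bibitem[Cul]{Cul} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981).

\bibitem[DKSS]{DKSS} T.~Dyckerhoff, M.~Kapranov, V.~Schechtman and Y.~Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, Math. Z. (2024).

\bibitem[FF]{FF} Y.-W.~Fan and S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. (2023).

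\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993).

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem[HLS]{HLS} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016).

\bibitem[HP]{HP} J.~Hotchkiss and A.~Perry, \emph{The period-index conjecture for abelian threefolds and Donaldson--Thomas theory}, arXiv:2405.03315.

\bibitem[Iwa]{Iwa} I.~Iwanari, \emph{Bogomolov--Tian--Todorov theorem for Calabi--Yau categories}, arXiv:2205.09298.

\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[KPS]{KPS} L.~Katzarkov, P.~Pandit and T.~Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, Adv. Math. \textbf{392} (2021).

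\bibitem[Kel]{Kel} B.~Keller, \emph{Hochschild cohomology and derived Picard groups}, J. Pure Appl. Algebra \textbf{190} (2004).

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem[KP]{KP} A.~Kuznetsov and A.~Perry, \emph{Derived categories of cyclic covers and their branch divisors}, Selecta Math. \textbf{23} (2017).

\bibitem[Orl]{Orl} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[Per]{Per} A.~Perry, \emph{Hochschild cohomology and group actions}, Math. Z. \textbf{297} (2021).

\bibitem[Rou]{Rou} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[Sei]{Sei} P.~Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II}, in: Algebra, geometry, and physics in the 21st century, Progr. Math. \textbf{324}, 2017.

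\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\bibitem[Shk]{Shk} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013).

\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\end{thebibliography}

\end{document}
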